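# Hilbert modules, Morita equivalence and similarity for dual operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blecher and Kashyap asked whether dual operator algebras with equivalent categories of normal representations must be weak\* Morita equivalent. We show that the answer is no, and we determine exactly which equivalences of these categories come from Morita equivalences. For algebras with separable predual, we prove that weak\* Morita equivalence coincides with weak Morita equivalence and with an almost isometric form of stable similarity. As an application, we extend the similarity theorem for nests to completely distributive commutative subspace lattices and, after ampliation, to all separably acting commutative subspace lattices.

## 1. Introduction

A *dual operator algebra* $M$ is a unital weak\* closed algebra of Hilbert space operators. Its *diagonal* is the von Neumann algebra $\Delta(M)=M\cap M^*$. An *$M$-module* is a Hilbert space with a unital, completely contractive, weak\* continuous representation of $M$. The modules and their bounded intertwiners form a category $\mathcal H_M$.

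An *equivalence* $F:\mathcal H_M\to\mathcal H_N$ is a linear functor, bijective and isometric on morphism spaces, such that every $N$-module is unitarily isomorphic to some $FL$.

Rieffel [R] proved that two von Neumann algebras are Morita equivalent exactly when these categories are equivalent. Blecher and Kashyap [BK] introduced weak\* Morita equivalence of dual operator algebras and showed that it gives an equivalence of the categories. After their Theorem 3.10 they wrote:

> It would be very interesting to characterize when two operator algebras have equivalent categories of normal representations; it seems quite possible that this happens iff they are weak\* Morita equivalent.

The known converses use more than $\mathcal H_M$. Kashyap [K], complemented by Blecher and Kraus [BKr], characterized weak\* Morita equivalence using the category of all dual operator modules. Eleftherakis [E1] treated functors that extend to all $\Delta(M)$-intertwiners. These characterize completely isometric stable isomorphism [EP], a strictly stronger relation.

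Call $F$ *form-continuous at $L$* if, for contractive morphisms $T_\alpha,T$ with domain $L$ and arbitrary codomains,
$$T_\alpha^*T_\alpha\to T^*T\ \text{weak*}\quad\Longrightarrow\quad F(T_\alpha)^*F(T_\alpha)\to F(T)^*F(T)\ \text{weak*}.$$
For von Neumann algebras $T^*T$ is itself a morphism, and this is Rieffel's normality condition.

**Theorem A.** *For an equivalence $F:\mathcal H_M\to\mathcal H_N$ the following are equivalent.*

1. *$F$ is naturally unitarily isomorphic to $Y\otimes^{\sigma h}_M-$ for a weak\* Morita context $(M,N,X,Y)$.*
2. *$F$ is form-continuous at every module.*
3. *$F$ is form-continuous at each member of a family of modules on which $\Delta(M)$ acts jointly faithfully.*

*Without any continuity assumption, $M$ and $N$ are spatially Morita equivalent: in suitable normal completely isometric representations there are bimodules $X,Y$ whose products $XY$ and $YX$ span weak\* dense subspaces of $M$ and $N$.*

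**Corollary.** *Every equivalence $\mathcal H_M\to\mathcal H_N$ comes from a weak\* Morita equivalence if one of the following holds.*

- *(a) $\Delta(M)$ acts jointly faithfully on the finite-dimensional $M$-modules.*
- *(b) There is a normal completely contractive homomorphism $M\to\Delta(M)$ fixing $\Delta(M)$, as for subdiagonal algebras.*
- *(c) $M=\operatorname{Alg}\mathcal L$ for a separably acting commutative subspace lattice (CSL) $\mathcal L$.*

In general, however, the question has a negative answer.

**Theorem B.** *There are dual operator algebras $M_0,M_1$ with separable preduals that are not weak\* Morita equivalent, although there is an equivalence $\mathcal H_{M_0}\to\mathcal H_{M_1}$ that is completely isometric and weak\* homeomorphic on all morphism spaces.*

The next theorem describes weak\* Morita equivalence itself. Blecher and Kashyap also defined *weak* Morita equivalence, the weak\* closure of a strong Morita equivalence in the sense of [BMP]. They proved that it implies weak\* Morita equivalence. Write $H^\infty=H\otimes\ell^2$ and $\widetilde M=M\bar\otimes B(\ell^2)$.

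**Theorem C.** *If $M$ and $N$ have separable preduals, the following are equivalent.*

1. *$M$ and $N$ are weak\* Morita equivalent.*
2. *$M$ and $N$ are weakly Morita equivalent.*
3. *They have normal completely isometric representations on spaces $H,K$ for which there is an invertible $S:H^\infty\to K^\infty$ with $S\widetilde MS^{-1}=\widetilde N$ and*
$$\inf\{\|Sa\|\,\|(Sa)^{-1}\|:\ a\text{ invertible in }\widetilde M\}=1.$$

One cannot always take $S$ unitary [E3]. Stable isomorphism theorems in the norm closed setting appear in [BMP].

**Theorem D.** *Let $\mathcal L_1,\mathcal L_2$ be CSLs on separable Hilbert spaces $H_1,H_2$.*

- *(a) For every lattice isomorphism $\theta:\mathcal L_1\to\mathcal L_2$ and $\varepsilon>0$, there is an invertible $S:H_1^\infty\to H_2^\infty$ with $\|S\|\|S^{-1}\|<1+\varepsilon$ and $S(PH_1)^\infty=(\theta(P)H_2)^\infty$ for all $P\in\mathcal L_1$.*
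- *(b) If the lattices are completely distributive and $\operatorname{rank}(\theta(P)-\theta(R))=\operatorname{rank}(P-R)$ whenever $R\le P$, the same holds without ampliation.*
- *(c) The lattices are isomorphic if and only if their algebras are weak\* Morita equivalent, if and only if the module categories of these algebras are equivalent.*

For nests, (b) is Davidson's similarity theorem [D1], which built on work of Andersen [An] and Larson [L]. Davidson also makes $S$ a compact perturbation of a unitary, which we do not claim. Approximate unitary equivalence for wider classes of CSLs was studied in [A2] and [DP]. Eleftherakis proved the first equivalence in (c) for nests [E3], and its analogue for the weaker spatial Morita equivalence for all CSLs [E2]. To my knowledge, Theorems A–D are new apart from the cases credited above.

## 2. Contexts

A *context* is a weak\* closed unital algebra
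$$\begin{pmatrix}M&X\\Y&N\end{pmatrix}\subset B(H\oplus K).$$
Let $E_M$ be the set of products $xy$, where $x$ is a finite contractive row over $X$ and $y$ is a finite contractive column over $Y$. Define $E_N$ symmetrically. We call the context a *Morita context* if the weak\* closures $\overline{E_M}$ and $\overline{E_N}$ contain the identities. Recall that contractions converging weak\* to $1$ converge strongly.

We use the following facts from [BK].

- Every Morita context is a weak\* Morita context (Theorem 3.3). Conversely, given a weak\* Morita context and a completely isometric $M$-module $H$, the context is realized as a Morita context with $K=Y\otimes_M^{\sigma h}H$. The actions are $y\xi=y\otimes\xi$ and $x(y\otimes\xi)=(x,y)\xi$ (Section 4).
- The functor $Y\otimes_M^{\sigma h}-$ is an equivalence, and $Y\otimes_M^{\sigma h}L$ equals the module Haagerup tensor product $Y\otimes_{hM}L$ (Theorem 3.10 and Corollary 3.11).
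- Weak\* Morita equivalence is an equivalence relation, and $M$ is equivalent to $\widetilde M$ (Proposition 3.9 and Section 3, Example (7)).

**Lemma 2.1.** *Given a context, let $\Delta(M)$ act jointly faithfully on a family of $M$-modules. If every vector $\xi$ in each of these modules lies in the closure of $E_M\xi$, then $1\in\overline{E_M}$.*

*Proof.* The compact set $E=\overline{E_M}$ is stable under
$$(e_1,e_2)\mapsto a_1e_1b_1+a_2e_2b_2$$
for contractive rows $(a_1,a_2)$ and columns $(b_1,b_2)^t$ over $M$. In particular, it is convex and closed under products.

Each $\xi$ is fixed by some $e\in E$. By the mean ergodic theorem, the Cesàro means of $e,e^2,\dots$ converge to an orthogonal projection in $E$, and this projection fixes $\xi$.

If $p,q\in E$ are projections, choose a partial isometry $v\in\Delta(M)$ with $vv^*=p\vee q-p$ and $v^*v\le q$. Then $p\vee q=ppp+vqv^*\in E$. So $E$ contains a largest projection. It acts as the identity on every module of the family, and hence equals $1$. ∎

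**Lemma 2.2.** *Let $C\subset B(K)$ be convex and weak\* compact. Let $\phi$ be a positive functional on $B(K)$ that is weak\* continuous on $C$. Then $\phi$ is a uniform limit on $C$ of functionals $c\mapsto\sum_{i=1}^n\langle c\eta_i,\eta_i\rangle$.*

*Proof.* These functionals form a convex set whose pointwise closure on $B(K)$ contains $\phi$. Every Radon probability measure on $C$ has a barycentre. Hence pointwise convergence of continuous affine functions on $C$ to a continuous affine function is weak convergence in the Banach space of continuous functions. Now apply Mazur's theorem. ∎

## 3. Proof of Theorem A

Fix an equivalence $F:\mathcal H_M\to\mathcal H_N$. Everything we prove about it also applies to its inverse equivalence.

### 3.1. Exactness and invariant forms

**Lemma 3.1.** *$F$ preserves isometries and orthogonal direct sums. If $S$ is a morphism and $q$ is the quotient map by $\overline{\operatorname{ran}}\,S$, then $F(q)$ is a coisometry with kernel $\overline{\operatorname{ran}}\,F(S)$.*

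*Proof.* The inclusion $V$ of $\ker T$ is determined up to a unitary by the following property: $TV=0$, and every morphism $R$ with $TR=0$ factors uniquely as $VR'$, with $\|R'\|=\|R\|$. The functor $F$ preserves this property. Every isometric morphism is, up to a unitary, the inclusion of the kernel of a quotient map. So $F$ preserves isometries. The dual property characterizes $q$ and gives the last assertion.

Let $V_i$ be the coordinate inclusions of a direct sum. The contractions $F(V_i^*)$ and $F(V_j)$ satisfy $F(V_i^*)F(V_j)=\delta_{ij}1$. Hence the $F(V_i)$ are isometries with orthogonal ranges, and $F(V_i^*)=F(V_i)^*$. A morphism annihilating all the $F(V_i)$ is zero. Applying this to a quotient map shows that their ranges have dense span. ∎

We identify $F(\bigoplus L_i)$ with $\bigoplus FL_i$. In particular, $F$ is completely isometric on morphism spaces.

Let $Q(L)$ be the set of operators $T^*T$, where $T$ is a morphism with domain $L$. Then
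$$Q(L)=\{b\ge0:\ m^*b^{(n)}m\le b^{(n)}\text{ for all }n\text{ and all contractions }m\in M_n(M)\}.\tag{3.1}$$
One inclusion is clear. Conversely, for such a $b$, the formula $m\cdot b^{1/2}\xi=b^{1/2}m\xi$ defines a completely contractive action on $\overline{\operatorname{ran}}\,b^{1/2}$. This action is normal because its coefficients are normal on a dense set of vectors.

Thus $Q(L)$ is a weak\* closed convex cone containing $1$. Write $Q_1(L)$ for its unit ball.

If $T^*T\le S^*S$, then $T=RS$ for a contractive morphism $R$ defined on $\overline{\operatorname{ran}}\,S$. Since $F$ preserves isometries, $F(T)^*F(T)\le F(S)^*F(S)$. Therefore
$$\Theta_L:Q(L)\to Q(FL),\qquad \Theta_L(T^*T)=F(T)^*F(T),$$
is a well-defined unital order isomorphism. It is positively homogeneous, and it is additive because $F$ preserves direct sums.

Form-continuity at $L$ means that $\Theta_L$ is weak\* continuous on $Q_1(L)$. By compactness, this is equivalent to continuity of $\Theta_L^{-1}$ on $Q_1(FL)$.

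### 3.2. The context of an equivalence

A module $H$ is *universal* if every module is an orthogonal summand of a multiple of $H$. Universal modules exist, are completely isometric, and satisfy $M''=M$ [BS]. By Lemma 3.1, $K=FH$ is then universal too.

Following Rieffel's method, take the commutant of $\{T\oplus F(T):T\in\operatorname{End}(H)\}$. This is a context whose diagonal corners are $M$ and $N$. Call its other corners $X$ and $Y$.

For $y\in Y$ and an embedding $V:L\to H^{(I)}$ onto an orthogonal summand, put $y_L=F(V)^*y^{(I)}V$. Ampliations of $y$ intertwine $R$ with $F(R)$ for every morphism $R$ between multiples of $H$. Taking $R=V'TV^*$ shows that $y_L$ does not depend on $V$, and that
$$y_{L'}T=F(T)y_L\qquad(T:L\to L').$$
Thus $Y$ is, completely isometrically, the space of uniformly bounded natural families $y_L:L\to FL$. Likewise $X$ is the space of uniformly bounded natural families $x_L:FL\to L$. In particular, neither space depends on $H$. We usually omit the subscript $L$.

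The following duality formula produces elements of $Y$.

**Lemma 3.2.** *For $\xi\in L$ and $\zeta\in FL$,*
$$\sup_{y\in Y,\ \|y\|\le1}|\langle y\xi,\zeta\rangle|=p(\xi,\zeta),$$
*where*
$$p(\xi,\zeta)=\inf\{\|T\xi\|\,\|\zeta'\|:\ T:L\to L'\text{ a morphism},\ F(T)^*\zeta'=\zeta\}.$$

*Proof.* Naturality gives the inequality $\le$.

We begin the converse with a pushout construction. Suppose that $S:L\to L_1$ and $T:L\to L_2$ satisfy $F(S)^*\zeta_1=F(T)^*\zeta_2$, and let $r>0$. Let $q:L_1\oplus L_2\to L_3$ be the quotient by the closure of $\{(rS\xi,-T\xi):\xi\in L\}$, and put $R\xi_1=q(r\xi_1,0)$. By Lemma 3.1, the vector $(\zeta_1/r,\zeta_2)$ is orthogonal to $\ker F(q)$, so it equals $F(q)^*\zeta_3$ for some $\zeta_3$. Then
$$\|R\|\le r,\quad \|RS\xi\|\le\|T\xi\|,\quad F(R)^*\zeta_3=\zeta_1,\quad \|\zeta_3\|^2=\|\zeta_2\|^2+r^{-2}\|\zeta_1\|^2.\tag{3.2}$$
Letting $r\to\infty$ proves the inequality $\le$ in
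$$p(S\xi,\zeta_1)=p(\xi,F(S)^*\zeta_1).\tag{3.3}$$
The other inequality follows by composing with $S$.

In the definition of $p$, we may rescale so that $\|T\xi\|^2$ and $\|\zeta'\|^2$ are both less than $p(\xi,\zeta)+\varepsilon$. Taking direct sums then gives
$$p(\xi_1\oplus\xi_2,\zeta_1\oplus\zeta_2)\le p(\xi_1,\zeta_1)+p(\xi_2,\zeta_2).\tag{3.4}$$

By (3.3), we may enlarge $L$ to a universal module $H$. On the algebraic tensor product $H\otimes\overline K$, define
$$\hat p\Big(\sum_{i=1}^n\xi_i\otimes\bar\zeta_i\Big)=p\big((\xi_i)_i,(\zeta_i)_i\big).$$
This is well defined. Indeed, given two expressions for one tensor, write all their first legs in a common finite basis and apply (3.3) to the resulting scalar matrices.

By (3.4), $\hat p$ is a seminorm, and clearly $\hat p(\xi\otimes\bar\zeta)\le\|\xi\|\|\zeta\|$. Applying (3.3) to $S=(T,1)^t$ shows that $\hat p$ vanishes on all tensors
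$$T\xi'\otimes\overline{\zeta'}-\xi'\otimes\overline{F(T)^*\zeta'},\qquad T\in\operatorname{End}(H).$$
By the Hahn–Banach theorem, some linear functional dominated by $\hat p$ takes the value $p(\xi,\zeta)$ at $\xi\otimes\bar\zeta$. It is the sesquilinear form of a contraction $y:H\to K$ with $yT=F(T)y$ for all $T\in\operatorname{End}(H)$. ∎

**Lemma 3.3.** *Let $\xi\in L$ and $\eta\in(FL)^n$ have norm at most $2$, and let $0<\varepsilon\le1$. Suppose that*
$$\big|\,\|T\xi\|-\|F(T)^{(n)}\eta\|\,\big|\le\varepsilon\|T\|$$
*for every morphism $T$ with domain $L$. Then there are a contractive column $y$ over $Y$ and a contractive row $x$ over $X$ with $\|y\xi-\eta\|\le4\sqrt\varepsilon$ and $\|x\eta-\xi\|\le4\sqrt\varepsilon$.*

*Proof.* The functor $L\mapsto(FL)^n$ is an equivalence onto $\mathcal H_{M_n(N)}$, so we may assume $n=1$. By symmetry it suffices to find $y$.

Let $\zeta=F(T)^*\zeta'$ be a unit vector, and scale $T$ so that $\|\zeta'\|=1$. Apply (3.2) with $S=1$ and $r=\varepsilon^{-1/2}$. This gives
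$$|\langle\eta,\zeta\rangle|\le\|F(R)\eta\|\,\|\zeta_3\|\le(\|T\xi\|+\sqrt\varepsilon)(1+\varepsilon).$$
Taking the infimum and using $p(\xi,\zeta)\le2$, we get $|\langle\eta,\zeta\rangle|\le p(\xi,\zeta)+4\sqrt\varepsilon$. By Lemma 3.2 and separation, $\eta$ lies within $4\sqrt\varepsilon$ of the weakly compact convex set $\operatorname{Ball}(Y)\xi$. ∎

**Lemma 3.4.** *If $1\in\overline{E_M}$, then $F$ and its inverse are form-continuous at every module.*

*Proof.* Let $e=xy\in E_M$, and let $T$ be a contractive morphism with domain $L$. Naturality gives
$$\|T\xi\|-\|\xi-e\xi\|\le\|Te\xi\|\le\|F(T)^{(n)}y\xi\|\le\|T\xi\|.$$
Let $e\to1$. Then $c\mapsto\langle\Theta_L^{-1}(c)\xi,\xi\rangle$ is a uniform limit on $Q_1(FL)$ of the continuous functions $c\mapsto\langle c^{(n)}y\xi,y\xi\rangle$. Hence $\Theta_L^{-1}$, and therefore $\Theta_L$, is continuous on the unit ball. ∎

### 3.3. Completion of the proof

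**(1)⇒(2).** The given bimodules embed completely isometrically in the spaces of natural families, so Lemma 3.4 applies. The implication (2)⇒(3) is trivial.

**(3)⇒(1).** Let $L$ belong to the family and let $\xi\in L$ be a unit vector. The function $\phi(c)=\langle\Theta_L^{-1}(c)\xi,\xi\rangle$ is additive and monotone on $Q(FL)$. It therefore extends to a positive functional on the real span of $Q(FL)$. That span contains $1$, so by Krein's theorem $\phi$ extends to a positive functional on $B(FL)$.

Lemma 2.2, applied to $Q_1(FL)$ with tolerance $\varepsilon^2$, gives a vector $\eta$ satisfying the hypothesis of Lemma 3.3. Hence $\|xy\xi-\xi\|\le8\sqrt\varepsilon$ for some $xy\in E_M$. By Lemma 2.1, $1\in\overline{E_M}$.

By Lemma 3.4, the inverse equivalence is form-continuous at $K$. The same argument now gives $1\in\overline{E_N}$. So we have a Morita context.

The map $W:Y\otimes_{hM}L\to FL$ given by $W(y\otimes\xi)=y_L\xi$ is a natural contractive $N$-module map. For $f=\sum y_jx_j\in E_N$ and an algebraic tensor $u$,
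$$fu=\sum_j y_j\otimes x_jWu,\qquad\text{so}\qquad \|fu\|\le\|Wu\|.$$
Letting $f\to1$ shows that $W$ is isometric. Its range contains $f(FL)$ for every such $f$, so $W$ is unitary.

**The last assertion.** Write $[\,\cdot\,]$ for closed linear span. By Lemma 3.1, $F$ induces an isomorphism between the submodule lattices of $L$ and $FL$. We claim that it sends $[M\xi]$ to $[Y\xi]$. Naturality shows that the image contains $Y\xi$.

Conversely, let $\zeta\perp Y\xi$. By Lemma 3.2 there are $T_n:L\to L_n$ and $\zeta_n$ with $F(T_n)^*\zeta_n=\zeta$ and $\|T_n\xi\|,\|\zeta_n\|\le2^{-n}$. Consider the submodule of $L\oplus\bigoplus L_n$ generated by $(\xi,T_1\xi,T_2\xi,\dots)$. Its coordinate maps satisfy $q_n=T_nq_0$. Hence
$$F(q_0)^*\zeta=F(q_n)^*\zeta_n\to0.$$
Since $\overline{\operatorname{ran}}\,q_0=[M\xi]$, the claim follows from Lemma 3.1.

By symmetry, the inverse lattice isomorphism sends $[N\eta]$ to $[X\eta]$. Taking the join over $\eta\in[Y\xi]$ gives $[XY\xi]=[M\xi]$. This holds for all $\xi\in H^\infty$, so the span of $XY$ is weak\* dense in $M$. The same argument applies to $N$. ∎

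*Proof of the Corollary, parts (a) and (b).* If $L$ is finite-dimensional, $\Theta_L$ extends to a linear map on a finite-dimensional space, so it is continuous. This proves (a).

For (b), use the given homomorphism to make a faithful normal representation $L$ of $\Delta(M)$ into an $M$-module. By (3.1), elements of $Q(L)$ commute with the unitaries of $\Delta(M)$. So $Q(L)$ is the positive cone of the von Neumann algebra $\operatorname{End}(L)$. On that algebra, $F$ is a unital isometric homomorphism with weak\* closed range. It is therefore a normal $*$-isomorphism, and it agrees with $\Theta_L$ on $Q(L)$. ∎

Part (c) is proved in Section 6.

## 4. Proof of Theorem B

We first construct an equivalence that is not form-continuous. We then build the discontinuity into the algebras.

### 4.1. A function algebra

Let $\Omega_k=\{x+iy:0\le x\le1,\ 0\le y\le4^k\}$ for $k\ge1$. Let $\lambda_k^0$ and $\lambda_k^1$ be normalized length on its left and right sides. By Cauchy's theorem, $\lambda_k^1-\lambda_k^0$ agrees on holomorphic polynomials with a complex measure $\kappa_k$ on the horizontal sides, of total variation $2\cdot4^{-k}$.

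On $\prod_k\Omega_k$, with coordinates $z_k$, define
$$\sigma_n=\prod_{k<n}\lambda_k^0\times\prod_{k\ge n}\lambda_k^1,\qquad \sigma_\infty=\prod_k\lambda_k^0,\qquad \delta_n=\prod_{k<n}\lambda_k^0\times\kappa_n\times\prod_{k>n}\lambda_k^1.$$
The measure
$$\mu=\sigma_\infty+\sum_n\big(2^{-n}\sigma_n+2^n|\delta_n|\big)$$
is finite. Let $A$ be the weak\* closure in $L^\infty(\mu)$ of the polynomials in $z_1,z_2,\dots$.

Let $f,g$ be polynomials, with $f$ involving only $z_1,\dots,z_{n-1}$. For $k\ge n$, the measures $\sigma_k-\sigma_{k+1}$ and $\delta_k$ agree on $g\bar f$. Summing over $k\ge n$ gives
$$\Big|\int g\bar f\,d(\sigma_n-\sigma_\infty)\Big|\le2^{-n}\|f\|_\infty\|g\|_{L^1(\mu)}.\tag{4.1}$$

**Lemma 4.1.** *There is an invertible equivalence $F:\mathcal H_A\to\mathcal H_A$ that only replaces the norm of each module by an equivalent Hilbert norm $\|\cdot\|_F$, leaving actions and morphisms unchanged. It multiplies the norm of each $L^2(\sigma_n)$ by $\mathrm e=\exp(1)$ and fixes the norm of $L^2(\sigma_\infty)$.*

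*Proof.* Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For real $t$, let $\Phi_tL$ be $L$ with the norm $\lim_{k\to\mathcal U}\|\mathrm e^{tz_k}\xi\|$. This Hilbert norm is within a factor $\mathrm e^{|t|}$ of the original one. Since $A$ is commutative, $\Phi_tL$ is again an $A$-module.

The functor $\Phi_t$ does not increase norms of morphisms. In particular, it is nonexpansive for the distance
$$d(L,L')=\sup_{\xi\ne0}\big|\log(\|\xi\|_L/\|\xi\|_{L'})\big|$$
between renormings of one module.

Let $\xi\in L$ be a unit vector, and let $f\in A$ satisfy $|\operatorname{Re}f|\le r$. By Arveson's extension theorem, the representation extends to a unital completely positive map $\Psi$ on $L^\infty(\mu)$. Put $\omega=\langle\Psi(\cdot)\xi,\xi\rangle$. The Schwarz inequality gives
$$\|\mathrm e^f\xi\|^2\le\omega(\mathrm e^{2\operatorname{Re}f}),\qquad \|(\mathrm e^{-f})^*\xi\|^2\le\omega(\mathrm e^{-2\operatorname{Re}f}).$$
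The second derivative of $s\mapsto\log\omega(\mathrm e^{s\operatorname{Re}f})$ is a variance, and is at most $r^2$. Hence
$$\log\omega(\mathrm e^{\pm2\operatorname{Re}f})\le\pm2\operatorname{Re}\langle f\xi,\xi\rangle+2r^2.$$
Since $1\le\|\mathrm e^f\xi\|\,\|(\mathrm e^{-f})^*\xi\|$, we conclude that
$$\big|\log\|\mathrm e^f\xi\|-\operatorname{Re}\langle f\xi,\xi\rangle\big|\le r^2.$$

Apply this to $sz_j+tz_k$ and to $(s+t)z_k$, and take ultralimits. For every $L$ we obtain
$$d(\Phi_s\Phi_tL,\Phi_{s+t}L)\le2(|s|+|t|)^2.$$
Telescoping, as in the Chernoff product formula, gives
$$d(\Phi_{t/2}^{2k}L,\Phi_t^kL)\le2kt^2,\qquad d(\Phi_{-t}^k\Phi_t^kL,L)\le8kt^2.$$
Therefore $(\Phi_{2^{-n}})^{2^n}$ and $(\Phi_{-2^{-n}})^{2^n}$ converge, uniformly in $L$, to mutually inverse contractive functors. Let $F$ be the first limit.

The last assertion holds because $\operatorname{Re}z_k=1$ almost everywhere for $\sigma_n$ when $k\ge n$, whereas $\operatorname{Re}z_k=0$ almost everywhere for $\sigma_\infty$. ∎

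### 4.2. The discontinuity

Let $H_0$ be the closure of the polynomials in $L^2(\mu)$, and let $V=\{1,2,\dots,\infty\}$. For $v\in V$, let $J_v:H_0\to L^2(\sigma_v)$ be the natural bounded morphism. Let $H_v$ be the quotient of $H_0\oplus L^2(\sigma_v)$ by the graph of $J_v$. Define the contractive morphism $T_v:H_0\to H_v$ by sending $h$ to the class of $(h,0)$.

**Lemma 4.2.** *For every $h\in H_0$ we have $\|T_nh\|\to\|T_\infty h\|$. The seminorms $\|T_n\cdot\|_F$ also converge pointwise, but their limit differs from $\|T_v\cdot\|_F$ for every $v\in V$.*

*Proof.* For an equivalent Hilbert norm $\nu$ on $H_0$ and $c>0$, put
$$q_v^{\nu,c}(h)=\inf_{g\in H_0}\big(\nu(h-g)^2+c\|J_vg\|^2\big).$$
It suffices to take the infimum over polynomials. We claim that $q_n^{\nu,c}\to q_\infty^{\nu,c}$ pointwise.

For a fixed polynomial $g$, we have $\|J_ng\|=\|J_\infty g\|$ for large $n$. This gives the required bound on the upper limit.

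For the lower limit, choose polynomials $g_n$ that attain the infima to within $1/n$. They are bounded in $H_0$. Pass to a subsequence realizing the lower limit along which $g_n\to g$ weakly. By (4.1), for every polynomial $f$,
$$|\langle J_\infty g,J_\infty f\rangle|=\lim|\langle J_ng_n,J_nf\rangle|\le\liminf\|J_ng_n\|\,\|J_\infty f\|.$$
Hence $\|J_\infty g\|\le\liminf\|J_ng_n\|$. Also $\nu(h-g)\le\liminf\nu(h-g_n)$, which proves the claim.

Taking the original norm and $c=1$ gives the first assertion. Now take $\nu=\|\cdot\|_F$. Since $F$ preserves direct sums and quotient norms,
$$\|T_nh\|_F^2=q_n^{\nu,\mathrm e^2}(h)\longrightarrow q_\infty^{\nu,\mathrm e^2}(h),\qquad \|T_\infty h\|_F^2=q_\infty^{\nu,1}(h).$$
If $b$ represents the form $c\|J_v\cdot\|^2$ relative to $\nu$, then $b(1+b)^{-1}$ represents $q_v^{\nu,c}$. So the latter form determines the former. Finally, $\mathrm e^2\|J_\infty\cdot\|^2$ differs from $\|J_\infty\cdot\|^2$. It also differs from $\mathrm e^2\|J_n\cdot\|^2$, as evaluation at $\mathrm e^{z_n}$ shows. ∎

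The formula $b(1+b)^{-1}$ also shows that every $T_v$ is nonzero.

### 4.3. The two algebras

Let $I=\{0\}\cup V$, and put $H_i^0=H_i$ and $H_i^1=FH_i$. For $t\in\{0,1\}$, a *$t$-system* consists of:

- an $A$-module $L$ and Hilbert spaces $K_i$ for $i\in I$;
- contractions $a_v:K_v\to K_0$ for $v\in V$;
- contractive $A$-module maps $\tau_i:H_i^t\otimes K_i\to L$ satisfying
$$\tau_0(h\otimes a_vk)=\tau_v(T_vh\otimes k)\qquad(h\in H_0,\ k\in K_v).$$

On $L\oplus\bigoplus K_i$, consider the action of $A$ on $L$, the projections $p_i$ onto $K_i$, the operators $a_v$, and the operators $\ell_i(h):k\mapsto\tau_i(h\otimes k)$. Each is extended by zero. Their linear span is an algebra. Let $M_t$ be its weak\* closure in the direct sum of representatives of all separable $t$-systems.

*The $M_t$-modules are exactly the $t$-systems.* The listed operators generate a countably generated von Neumann algebra. So every system is an orthogonal sum of separable systems, and hence is an $M_t$-module.

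Conversely, an $M_t$-module decomposes under the projections $1_A$ and $p_i$, and it inherits all the algebraic relations. Its maps $\tau_i$ are contractive because the row $(\ell_i(h_1),\dots,\ell_i(h_k))$ is contractive whenever $h_1,\dots,h_k$ are orthonormal in $H_i^t$.

Morphisms of systems are block diagonal. Moreover $F(H_i\otimes K_i)=FH_i\otimes K_i$. So replacing $L$ by $FL$ and keeping all other data gives an equivalence $\mathcal H_{M_0}\to\mathcal H_{M_1}$. It is completely isometric by Lemma 3.1. It is weak\* homeomorphic on morphism spaces because it only changes norms to equivalent ones.

For either value of $t$, define systems $P_i$ as follows, with all unlisted spaces zero.

- $P_0$ has $L=H_0^t$, $K_0=\mathbb C$ and $\tau_0=1$.
- $P_v$ has $L=H_v^t$, $K_0=K_v=\mathbb C$, $a_v=1$, $\tau_v=1$ and $\tau_0=T_v$.

For every system $Z$, evaluation at $1\in K_i(P_i)$ is an isometric bijection
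$$\operatorname{Hom}(P_i,Z)\cong K_i(Z).\tag{4.2}$$
Indeed, the morphism corresponding to $k$ has components $1\mapsto k$ and $h\mapsto\tau_i(h\otimes k)$, together with $1\mapsto a_ik$ when $i\in V$.

The systems $P_i$ show that each $\ell_i$ embeds $H_i^t$ isometrically in $M_t$. The system with $L=L^2(\mu)$ and all $K_i=0$ does the same for $A$. These images are weak\* closed. So every corner of $M_t$ relative to the projections $1_A,p_i$ is a copy of $A$, a separable Hilbert space, $\mathbb C$ or $0$. There are countably many corners, and therefore $M_t$ has separable predual.

Call a module $P$ *special* if:

1. $\operatorname{End}(P)=\mathbb C1$;
2. for every coisometric morphism $Z\to Z'$, each morphism $P\to Z'$ lifts to $Z$ with the same norm;
3. $P$ has a closed submodule other than $0$ and $P$.

By Lemma 3.1, equivalences preserve special modules.

**Lemma 4.3.** *Up to unitary isomorphism, the special $M_t$-modules are exactly the $P_i$.*

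*Proof.* By (4.2), each $P_i$ satisfies the first two conditions. Its $L$-component is a nonzero proper submodule.

Let $P$ be special. Suppose that all its $K_i$ vanish. Then $A$ acts by endomorphisms, hence by scalars. Every operator on $P$ is then an endomorphism, so $\dim P=1$. This contradicts the third condition.

So we can choose a unit vector $k\in K_i(P)$ for some $i$, taking $i\in V$ if possible. Let $S_i$ be the system whose only nonzero space is $K_i=\mathbb C$. By the choice of $i$, the functional $\langle\cdot,k\rangle$ is a morphism $P\to S_i$ of norm one. Lift it through the coisometry $P_i\to S_i$ to a contraction $\alpha:P\to P_i$.

Let $\beta:P_i\to P$ correspond to $k$ under (4.2). Then $\alpha\beta=1$, so $\beta\alpha$ is a nonzero scalar idempotent. Thus $\alpha$ and $\beta$ are mutually inverse contractions, and hence unitaries. ∎

By (4.2), the $P_i$ are pairwise nonisomorphic. The only morphisms between distinct ones are multiples of the norm-one maps $R_v:P_0\to P_v$. The map $R_v$ acts as $T_v$ on $H_0^t$ and as $1$ on $K_0$.

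Suppose that $M_0$ and $M_1$ were weak\* Morita equivalent. Theorem A would give an equivalence $G:\mathcal H_{M_0}\to\mathcal H_{M_1}$ that is form-continuous everywhere. By Lemma 4.3 and the preceding paragraph, up to unitaries $G$ sends $P_0$ to $P_0$ and $R_v$ to $R_{j(v)}$, for some injection $j:V\to V$.

Over $M_0$, Lemma 4.2 gives $R_n^*R_n\to R_\infty^*R_\infty$ weak\*. Form-continuity then gives
$$\|T_{j(n)}h\|_F\to\|T_{j(\infty)}h\|_F\qquad(h\in H_0).$$
Since $j(n)$ is eventually finite and tends to infinity, this contradicts Lemma 4.2. Theorem B follows. ∎

## 5. Proof of Theorem C

The key step turns approximate factorizations of $1$ into an exact one. The use of holomorphic functions with almost real range is in the spirit of the near positivity of Blecher and Read [BR].

**Lemma 5.1.** *Let $G$ be a separable Hilbert space and $\varepsilon>0$. Choose contractions $e_1,e_2,\dots$ on $G$ successively, each sufficiently close to $1$ in the strong topology, depending on the earlier choices. Then there are $a_n,b_n$ in the closed unital algebra generated by $e_1,\dots,e_n$ such that*
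$$\sum a_ne_nb_n=1\ \text{ weakly},\qquad \sum a_na_n^*\le1+\varepsilon,\qquad \sum b_n^*b_n\le1+\varepsilon.$$

*Proof.* Choose $\varepsilon_n>0$ with $\prod(1+\varepsilon_n)\le1+\varepsilon$. The polynomials
$$\varphi(z)=\frac\pi2\Big(\sum_{j=1}^k\frac1j\Big)^{-1}\sum_{j=1}^k\frac{z^j}j$$
satisfy $\varphi(0)=0$ and $\varphi(1)=\pi/2$. Their imaginary parts tend uniformly to zero on the unit circle as $k\to\infty$, because the sums $\sum_{j\le k}\sin(jt)/j$ are uniformly bounded. Choose such a polynomial $\varphi_n$ with $\cosh(2\operatorname{Im}\varphi_n)\le1+\varepsilon_n$ on the circle.

Put $h_n=\sin\varphi_n$, $f_n=h_n/z$ and $g_n=\cos\varphi_n$. These are entire functions with
$$h_n\,z\,f_n+g_n^2=1,\qquad g_n(1)=0.$$
On the circle,
$$|f_n|^2+|g_n|^2=|h_n|^2+|g_n|^2\le1+\varepsilon_n.$$
By the unitary dilation theorem, the row $(h_n(e_n),g_n(e_n))$ and the column $(f_n(e_n),g_n(e_n))^t$ have squared norm at most $1+\varepsilon_n$.

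Write $G_n=g_n(e_n)$, and set
$$a_n=G_1\cdots G_{n-1}h_n(e_n),\qquad b_n=f_n(e_n)G_{n-1}\cdots G_1.$$
Induction gives
$$\sum_{k\le n}b_k^*b_k+(G_n\cdots G_1)^*(G_n\cdots G_1)\le\prod_{k\le n}(1+\varepsilon_k),$$
and the analogous bound for the row $(a_1,\dots,a_n,G_1\cdots G_n)$. Moreover,
$$\sum_{k\le n}a_ke_kb_k=1-(G_1\cdots G_n)(G_n\cdots G_1).$$
As a contraction $e$ tends strongly to $1$, $g_n(e)$ tends strongly to $0$. So we can require $\|G_n\cdots G_1\xi_j\|\le1/n$ for $j\le n$, where $(\xi_j)$ is a fixed dense sequence. The remainder then tends strongly to zero. ∎

Next is a quantitative Eilenberg swindle.

**Lemma 5.2.** *Let $y:G\to G'$ and $x:G'\to G$ satisfy $xy=1$ and $\|x\|,\|y\|\le1+\varepsilon\le2$. Let $s_1,s_2$ be isometries on $G$ with $s_1s_1^*+s_2s_2^*=1$. Then*
$$W=\begin{pmatrix}s_1^*x\\1-yx+ys_2^*x\end{pmatrix}:G'\to G\oplus G'$$
*has inverse $(ys_1,\ 1-yx+ys_2x)$, and $\|W^{\pm1}\|\le1+O(\sqrt\varepsilon)$.*

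*Proof.* Direct multiplication verifies the inverse. Since $xy=1$,
$$\|(x^*-y)\xi\|^2\le\big(2(1+\varepsilon)^2-2\big)\|\xi\|^2.$$
Hence $\delta=\|W^*-W^{-1}\|$ is $O(\sqrt\varepsilon)$. Now $\|W\|^2\le1+\delta\|W\|$, so $\|W\|\le1+\delta$. The same argument applies to $W^{-1}$. ∎

**Proposition 5.3.** *Given a Morita context on a separable space $H\oplus K$ and $\varepsilon>0$, there is an invertible $S:H^\infty\to K^\infty$ with $\|S\|\|S^{-1}\|<1+\varepsilon$, such that $S$ has entries in $Y$ and $S^{-1}$ has entries in $X$.*

*Proof.* Apply Lemma 5.1 with $e_n=x_ny_n\in E_M$. The row $(a_nx_n)_n$ and the column $(y_nb_n)_n$ have product $1$, and their norms are as close to $1$ as desired.

Ampliate them to maps between $H^\infty$ and $K^\infty$, and apply Lemma 5.2 with scalar matrices $s_1,s_2$. We get an invertible $W_1:K^\infty\to H^\infty\oplus K^\infty$ such that $W_1^{\pm1}$ have norms close to $1$ and entries in the context. By symmetry, there is such an operator $W_2:H^\infty\to H^\infty\oplus K^\infty$. Take $S=W_1^{-1}W_2$. ∎

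*Proof of Theorem C.* Assume (1). Since $M$ has separable predual, we can realize the context with $H$ separable and $K=[YH]$. Choose a sequence $x_ny_n\to1$ in $E_M$. For $y\in Y$ and $\xi\in H$ we have $y\xi=\lim(yx_n)y_n\xi$. So $K$ is generated as an $N$-module by the separable ranges of the entries of the $y_n$. Since $N$ is weak\* separable, $K$ is separable.

**(1)⇒(3).** Every operator $S$ from Proposition 5.3 satisfies $S\widetilde MS^{-1}=\widetilde N$. If $S'$ is another one, then $S^{-1}S'$ is invertible in $\widetilde M$. This proves (3).

**(3)⇒(1).** The bimodules $\widetilde MS^{-1}$ and $S\widetilde M$ form a context for $\widetilde M$ and $\widetilde N$. Normalizing $Sa$ and $(Sa)^{-1}$ shows that it is a Morita context.

**(2)⇒(1)** is [BK, Corollary 3.4].

**(1)⇒(2).** Let $\mathcal A$ be the context algebra on the separable space $H\oplus K$, and let $D$ be the unit ball of $M\oplus N$. Fix a complete metric $\rho$ for the strong topology on $D$.

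For $e_n\in E_M$ and $f_n\in E_N$, write $e_n\oplus f_n=\sum_i r_{n,i}c_{n,i}$, using a contractive row and a contractive column whose entries lie in $X\cup Y$. Put $\psi_n(z)=(z+\dots+z^n)/n$, and define a strongly continuous map $\Gamma_n:D\to D$ by
$$\Gamma_n(d)=\sum_i(kr_{n,i}k)(kc_{n,i}k),\qquad k=\psi_n(d).$$
Since $\Gamma_n(1)=e_n\oplus f_n$, we can choose $e_n,f_n$ successively so that
$$\rho\big(\Gamma_j\cdots\Gamma_n(1),\ \Gamma_j\cdots\Gamma_{n-1}(1)\big)\le2^{-n}\qquad(j\le n),$$
where an empty composition is the identity. The limits $d_j=\lim_n\Gamma_j\cdots\Gamma_n(1)$ satisfy $d_j=\Gamma_j(d_{j+1})$, and $d_j\to1$ strongly.

Put $k_n=\psi_n(d_{n+1})$. Then $d_n\in k_nD\cap Dk_n$ and $k_n\in d_{n+1}D\cap Dd_{n+1}$. Hence $k_n\in k_mD\cap Dk_m$ for $m\ge n$. Since $\|(1-d)\psi_m(d)\|\le2/m$ for $d\in D$, it follows that
$$\|(1-d_{m+1})k_n\|\le2/m,\qquad \|k_n(1-d_{m+1})\|\le2/m\qquad(m\ge n).$$

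Consider the norm closed algebra
$$\mathcal A_0=\{a\in\mathcal A:\ \|d_ma-a\|+\|ad_m-a\|\to0\}.$$
It is the sum of its four corners, and it contains every $k_n\mathcal Ak_n$. It therefore contains every $d_n\mathcal Ad_n$, so it is weak\* dense in $\mathcal A$.

The sequence $(d_n)$ is a contractive approximate identity for $\mathcal A_0$. By the formula for $\Gamma_n$, each of its two diagonal components is a contractive row times a contractive column over the off-diagonal corners of $\mathcal A_0$. These corners thus form a weak\* dense strong Morita subcontext; see [BK, Section 3, Example (2)]. ∎

## 6. Commutative subspace lattices

A CSL is a strongly closed lattice of commuting projections containing $0$ and $1$. All Hilbert spaces carrying CSLs in this section are separable. We use two standard facts.

- $\operatorname{Lat}\operatorname{Alg}\mathcal L=\mathcal L$ [A1].
- If $\mathcal L$ is completely distributive, the compact operators in $\operatorname{Alg}\mathcal L$ are weak\* dense in it [D2, Chapter 23]. By Goldstine's theorem, $1$ is then a strong limit of compact contractions in $\operatorname{Alg}\mathcal L$.

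### 6.1. Automatic continuity

Following Arveson [A1], let $C(\mathcal L)$ be the set of positive contractions $b\in\mathcal L''$ with $\chi_{(t,\infty)}(b)\in\mathcal L$ for all $t$.

**Lemma 6.1.** *$C(\mathcal L)$ is the norm closed convex hull of $\mathcal L$, and it is weak\* compact. Every affine order isomorphism $\Theta$ from $C(\mathcal L)$ onto a weak\* compact set of positive operators is weak\* continuous.*

*Proof.* Identify $\mathcal L''$ with $L^\infty$ of a probability space. For $0<s<1$,
$$\{sb+(1-s)c>t\}=\bigcup_{r\in\mathbb Q}\big(\{sb>r\}\cap\{(1-s)c>t-r\}\big),$$
so $C(\mathcal L)$ is convex. Passing to level sets also shows that it is closed under countable suprema and infima, and hence under almost everywhere limits. It is therefore closed in $L^2$, and so weak\* compact. Each $b\in C(\mathcal L)$ is within $1/n$ of $\frac1n\sum_{k=1}^n\chi_{(k/n,\infty)}(b)$. This proves the first statement.

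The map $\Theta$ preserves limits of monotone sequences, since these limits are suprema or infima. If $b_n\to b$ almost everywhere, then $b_n$ lies between $\inf_{k\ge n}b_k$ and $\sup_{k\ge n}b_k$, so $\Theta(b_n)\to\Theta(b)$ weak\*. Each affine function $\langle\Theta(\cdot)\xi,\xi\rangle$ is thus $L^2$-continuous. Its sublevel and superlevel sets are closed and convex, so it is weak\* continuous. ∎

*Proof of the Corollary, part (c).* Let $M=\operatorname{Alg}\mathcal L\subset B(H)$ and $b\in Q_1(H)$. By (3.1), $b$ commutes with $\Delta(M)=\mathcal L'$, so $b\in\mathcal L''$.

For $0\le s<t$ and $m\in M$, put $m'=\chi_{[t,\infty)}(b)\,m\,\chi_{[0,s]}(b)\in M$. Then (3.1) gives $t\|m'\|^2\le s\|m'\|^2$, so $m'=0$. Hence $\chi_{[0,s]}(b)\in\mathcal L$. In other words $b\in C(\mathcal L^\perp)$, where $\mathcal L^\perp=\{1-P:P\in\mathcal L\}$.

Quotient maps show that $\mathcal L^\perp\subset Q_1(H)$. Thus $Q_1(H)=C(\mathcal L^\perp)$. By Lemma 6.1, every equivalence is form-continuous at the faithful module $H$, and Theorem A applies. ∎

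### 6.2. Proof of Theorem D(a) and (c)

Let $\theta:\mathcal L_1\to\mathcal L_2$ be a lattice isomorphism. A finite product $\prod P_i\prod(1-R_j)$ vanishes exactly when $\bigwedge P_i\le\bigvee R_j$. So $\theta$ extends to a $*$-isomorphism $C^*(\mathcal L_1)\to C^*(\mathcal L_2)$, which we also call $\theta$.

Call an operator *triangular* if it maps each lattice subspace into the corresponding one. We use this term also for operators between reducing subspaces of $H_1,H_2$ and their direct sums. Let $Y\subset B(H_1,H_2)$ and $X\subset B(H_2,H_1)$ be the spaces of triangular operators. Together with the two CSL algebras they form a context.

The interpolation step in the next lemma is an approximate form of Hopenwasser's theorem [H].

**Lemma 6.2.** *For $\xi\in H_1$ and $\varepsilon>0$, there are $\eta\in H_2$ and contractions $y\in Y$, $x\in X$ such that*
$$\sup_{P\in\mathcal L_1}\big|\|P\xi\|^2-\|\theta(P)\eta\|^2\big|\le\varepsilon,\qquad \|y\xi-\eta\|^2\le2\varepsilon,\qquad \|x\eta-\xi\|^2\le2\varepsilon.$$

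*Proof.* The functional $\langle\theta^{-1}(\cdot)\xi,\xi\rangle$ extends to a positive functional on $B(H_2)$. It is weak\* continuous on $C(\mathcal L_2)$ by Lemma 6.1. Every normal positive functional on the abelian algebra $\mathcal L_2''$ is a vector functional, so Lemma 2.2 provides $\eta$.

Let $\mathcal F\subset\mathcal L_1$ be a finite sublattice containing $0$ and $1$, and let $E_i$ be the minimal projections of $C^*(\mathcal F)$. Write $i\preceq j$ if every $P\in\mathcal F$ dominating $E_j$ also dominates $E_i$. Put $\alpha_i=\|E_i\xi\|^2$ and $\beta_i=\|\theta(E_i)\eta\|^2$.

If $J^\uparrow$ is the upward closure of a set $J$ of indices, then $1-\sum_{j\in J^\uparrow}E_j\in\mathcal F$. Hence
$$\sum_{i\in J}\beta_i\le\sum_{j\in J^\uparrow}\alpha_j+2\varepsilon.$$
By the max-flow min-cut theorem, there are $\gamma_{ij}\ge0$, supported on $i\preceq j$, with
$$\sum_i\gamma_{ij}\le\alpha_j,\qquad \beta_i':=\sum_j\gamma_{ij}\le\beta_i,\qquad \sum_i(\beta_i-\beta_i')\le2\varepsilon.$$
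Define
$$y_{\mathcal F}=\sum_{\gamma_{ij}>0}\frac{\gamma_{ij}}{\beta_i\alpha_j}\,\langle\,\cdot\,,E_j\xi\rangle\,\theta(E_i)\eta.$$
By the Cauchy–Schwarz inequality, this is a contraction. It maps $PH_1$ into $\theta(P)H_2$ for $P\in\mathcal F$, and
$$\|y_{\mathcal F}\xi-\eta\|^2=\sum_{\beta_i>0}\frac{(\beta_i-\beta_i')^2}{\beta_i}\le2\varepsilon.$$
Let $y$ be a weak\* cluster point as $\mathcal F$ increases. Construct $x$ symmetrically. ∎

By Lemmas 6.2 and 2.1, and by symmetry, the context is a Morita context. Proposition 5.3 now proves **(a)**.

For **(c)**, in view of the Corollary it remains to recover the lattice from the Morita class. By Theorem C, it suffices to recover $\mathcal L$ from the abstract algebra $\widetilde M=\operatorname{Alg}(\mathcal L\otimes1)$.

An idempotent $e\in\widetilde M$ satisfies $(1-e)\widetilde Me=0$ exactly when its range is that of some $P\otimes1$ with $P\in\mathcal L$. In that case $e\widetilde M=(P\otimes1)\widetilde M$. These ideals, ordered by inclusion, form a copy of $\mathcal L$. ∎

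### 6.3. Proof of Theorem D(b)

The argument is an absorption argument in the style of Voiculescu's theorem, as in [An] and [A2].

Split $H_i=H_i^a\oplus H_i^c$ into the atomic and nonatomic parts of $\mathcal L_i''$. The atoms are exactly the differences $P-R$ where $P$ covers $R$ in the lattice. Indeed, every lattice projection either dominates or annihilates such a difference. Conversely, for an atom $E$, take
$$P=\bigwedge\{P':P'\ge E\},\qquad R=P\wedge\bigvee\{P':P'E=0\}.$$
So $\theta$ matches atoms of equal rank, and it is implemented by a unitary $H_1^a\to H_2^a$.

Write $G\approx G'$ if there are invertible operators $S:G\to G'$ with $S^{\pm1}$ triangular and $\|S^{\pm1}\|$ arbitrarily close to $1$. It suffices to prove
$$H_1\approx(H_2^c)^\infty\oplus H_1.\tag{6.1}$$
Indeed, (6.1) implies $H_1\approx H_2^c\oplus H_1$. By symmetry $H_2\approx H_1^c\oplus H_2$, and the two right-hand sides are unitarily equivalent as lattice representations.

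**Step 1.** *Let $G_0=[\mathcal L_2''\xi]\subset H_2^c$. There are compact triangular contractions $y_n:G_0\to H_1$ and $x_n:H_1\to G_0$ such that $x_ny_n\to1$, $x_n\to0$ and $y_n^*\to0$ strongly.*

Apply Lemma 6.2 to $\theta^{-1}$ and compress to $G_0$. We obtain vectors $\eta_n\in H_1$ and triangular contractions with $y_n\xi-\eta_n\to0$ and $x_n\eta_n\to\xi$.

For every atom $E$ of $\mathcal L_1''$ we have $\theta(E)\xi=0$, and hence $E\eta_n\to0$. So there are finite sums of atoms $F_n$, increasing to the projection onto $H_1^a$, with $F_n\eta_n\to0$. Choose compact contractions $k_n\in\operatorname{Alg}\mathcal L_1$ with $k_n\eta_n-\eta_n\to0$. Replace $y_n$ by $(1-F_n)k_ny_n$ and $x_n$ by $x_nk_n(1-F_n)$. These operators are compact, we still have $x_ny_n\xi\to\xi$, and $x_n,y_n^*\to0$ strongly on $H_1^a$.

There are unitaries $w_j\in\mathcal L_1''$ that equal $1$ on $H_1^a$ and tend weakly to $0$ on $H_1^c$. Replace $y_n$ and $x_n$ by $w_{j(n)}y_n$ and $x_nw_{j(n)}^*$, which leaves their product unchanged. By compactness, taking $j(n)$ large makes $x_n,y_n^*\to0$ strongly on all of $H_1$.

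A weak\* cluster point $e$ of $(x_ny_n)$ is a triangular contraction fixing $\xi$. By the mean ergodic theorem, the orthogonal projection onto its fixed space is triangular, so it commutes with the lattice. Since $\xi$ is cyclic, $e=1$. This proves Step 1.

**Step 2.** Write $G=(H_2^c)^\infty$ as a countable orthogonal sum of cyclic spaces. Run Lemma 5.1 on all of them, interleaving the choices in a single sequence $e_l=x_ly_l$ taken from Step 1. At each stage the earlier operators are compact, so we can also require
$$\|y_l^*y_k\|,\ \|x_lx_k^*\|,\ \|x_ly_k\|,\ \|x_ky_l\|\le\varepsilon2^{-k-l}\qquad(k<l).$$

Regard $v_l=y_lb_l$ as a map $G\to H_1$ and $u_l=a_lx_l$ as a map $H_1\to G$. Then
$$\sum v_l^*v_l\le1+\varepsilon,\qquad \sum u_lu_l^*\le1+\varepsilon,\qquad \sum u_lv_l=1.$$
The norms of all the cross terms have sum $O(\varepsilon)$. Hence $v=\sum v_l$ and $u^*=\sum u_l^*$ converge strongly. The operators $u$ and $v$ are triangular, have norms at most $1+O(\varepsilon)$, and satisfy $\|uv-1\|=O(\varepsilon)$.

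For small $\varepsilon$, the Neumann series shows that $(uv)^{-1}$ exists and is triangular. Apply Lemma 5.2 with $y=v$, $x=(uv)^{-1}u$, and isometries $s_1,s_2$ acting on the multiplicity space of $G$. This gives (6.1) and completes the proof. ∎
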